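\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[On the number of linear spaces on a hypersurface]
{On the number of lines and linear spaces on a projective hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Salmon and Clebsch, a smooth surface of degree $d\geq 3$ in
$\PP^3$ contains at most $d(11d-24)$ lines. We extend this bound to the
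isolated lines on an arbitrary complex hypersurface in $\PP^n$, with no
assumption on its singularities or on its Fano scheme. We also determine the
order of growth of the largest number of isolated $k$-planes on a smooth
hypersurface of degree $d$ in $\PP^n$: for all $n\geq 2k+1$ it is $d^{n-k}$,
while B\'ezout's Theorem gives only $O(d^{(k+1)(n-k)})$. The upper bound holds
for the degree of the whole Fano variety, and for any algebraic family of
$k$-dimensional varieties in place of the $k$-planes. The proofs combine a
Wronskian argument with the theory of distinguished varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed subset of the complex projective space $\PP^n$, defined by
homogeneous polynomials of degree at most $d$. For $k\geq 1$, the $k$-planes
contained in $X$ form a closed subset $F_k(X)$ of the Grassmannian $G(k,n)$,
the {\it Fano variety} of $X$. A $k$-plane is {\it isolated} in $X$ if it is an
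isolated point of $F_k(X)$. We do not ask that it be a reduced point of the
Fano scheme. The {\it degree} of a closed subset of a projective space is the
sum of the degrees of all its irreducible components, and Grassmannians are
taken in their Pl\"ucker embedding.

The problem studied in this note is how fast the number of isolated $k$-planes
can grow with $d$. Since $F_k(X)$ is defined in $G(k,n)$ by equations of degree
at most $d$, B\'ezout's Theorem gives the bound $O(d^{(k+1)(n-k)})$. For lines
on a surface in $\PP^3$ this is $O(d^4)$. Salmon and Clebsch found that a smooth
surface of degree $d\geq 3$ has in fact at most $d(11d-24)$ lines, see
\cite{Cl} and \cite[Section 11.2.1]{EH}. The lower order terms were improved by
Segre \cite{Se} and by Bauer and Rams \cite{BR}. Falla Luza and Pereira
\cite{FP} have studied these bounds by means of webs, and Guth and Zahl
\cite{GZ} have extended Salmon's method to curves of bounded degree on surfaces
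in three-space.

Salmon's method is to look at the pairs $(x,\ell)$ such that the line $\ell$
has contact of order at least $4$ with the surface at $x$. These pairs form a
curve, and each line on the surface gives one of its components. In higher
dimensions the contact loci may have excess components, and an isolated line
may lie inside one of them. No order of contact depending only on $n$ prevents
this, see Example \ref{ex2}. We show that such lines are nevertheless counted
by the corresponding intersection numbers.

Our first result is the analogue of the bound $d(11d-24)$. For $n\geq 3$, we
define the integers $a_i$ and $N(n,d)$ by
$$\prod_{j=1}^{2n-3}(d-j+jT)=\sum_i a_iT^i
\quad\text{and}\quad N(n,d)=d\,(a_{n-1}-a_n).$$
Then $N(n,d)$ is a polynomial of degree $n-1$ in $d$, and
$N(3,d)=d(11d-24)$.

\begin{thm}
\label{thm1}
Let $X:f=0$ be any hypersurface of degree $d\geq 2n-3$ in $\PP^n$, with
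$n\geq 3$. Then $X$ contains at most $N(n,d)$ isolated lines.
\end{thm}

For $d<2n-3$ there are no isolated lines, since $F_1(X)$ is locally defined by
$d+1$ equations in a smooth variety of dimension $2n-2$. For $d=2n-3$ the bound
is attained, see Example \ref{ex1}.

The second result applies to subvarieties of any dimension. By a {\it family of
$k$-dimensional varieties} in $\PP^n$ we mean a locally closed subset
$B\subset\PP^N$ and a closed subset $\Y\subset\PP^n\times B$, all of whose fibers
$Y_b\subset \PP^n$ are irreducible of dimension $k$. We set
$$B_X=\{b\in B \ : \ Y_b\subset X\},$$
and we denote by $\Sigma_X$ the closure of the union of the $Y_b$ for
$b\in B_X$.

\begin{thm}
\label{thm2}
For any family of $k$-dimensional varieties in $\PP^n$ there is a constant $C$
such that the following hold for all $d \geq 1$ and all closed subsets
$X\subset\PP^n$ defined by polynomials of degree at most $d$.
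\begin{enumerate}
\item The closure of $B_X$ in $\PP^N$ has degree at most $Cd^{n-k}$.
\item For any $m$, the union of the $m$-dimensional irreducible components of
$\Sigma_X$ has degree at most $Cd^{n-m}$.
\end{enumerate}
\end{thm}

Note that the exponents do not depend on $\dim B$. One may take for instance the
family of all irreducible subvarieties of given dimension and degree. For the
family of $k$-planes we get the following.

\begin{cor}
\label{cor1}
There is a constant $C(n,k)$ such that
$$\deg F_k(X)\leq C(n,k)\,d^{n-k}$$
for any $X$ as above. In particular, $X$ contains at most $C(n,k)\,d^{n-k}$
isolated $k$-planes.
\end{cor}

Recall that a smooth hypersurface of degree at least $2$ in $\PP^n$ can contain
a $k$-plane only if $n\geq 2k+1$. Our last result shows that in this whole range
the exponent $n-k$ is optimal, even for smooth hypersurfaces.

\begin{thm}
\label{thm3}
Assume that $n\geq 2k+1$ and that $q=d-2(n-2k-1)$ is at least $3$. Then there is
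a smooth hypersurface of degree $d$ in $\PP^n$ containing at least $q^{n-k}$
isolated $k$-planes.
\end{thm}

This settles the order of growth in $d$. We do not determine the best leading
constant, which is unknown already for lines on surfaces in $\PP^3$, and for
smooth surfaces in $\PP^3$ Theorem \ref{thm1} gives nothing new.

The closest earlier result that we know in higher dimensions is Binyamini's
B\'ezout theorem for systems of ordinary differential equations \cite{Bi}.
Curves in a family are solutions of such a system, and the order $d^{n-1}$ for
the number of isolated curves can also be approached in this way. The idea that
a bounded number of derivatives suffices, provided that excess intersections
are taken into account, goes back to that paper and to Gabrielov \cite{Ga}. What
we add is a form of this idea which is valid for fibers of any dimension $k$,
namely Proposition \ref{propA}, and which is precise enough to give the exact
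number $N(n,d)$ when $k=1$. The degree estimates then follow from results of
Fulton and Lazarsfeld \cite[Chapter 12]{Fu} and of Ein and Lazarsfeld \cite{EL}.

\section{Some preliminaries}

Let $M$ be an irreducible variety, $J$ a nonzero ideal sheaf on $M$, and
$\mu:M'\to M$ the blow-up of $J$, with exceptional divisor $E$. The images in
$M$ of the irreducible components of $E$ are the {\it distinguished varieties}
of $J$. Equivalently, they are the supports of the irreducible components of the
normal cone of $V(J)$, see \cite[Section 6.1]{Fu}. They include the irreducible
components of $V(J)$, but there may be others. The distinguished varieties of
the restriction of $J$ to an open subset are the nonempty traces of those of
$J$.

The following estimate is due to Ein and Lazarsfeld \cite{EL}. We recall the
argument, since we need it for singular varieties.

\begin{thm}
\label{thmA}
Let $M$ be an irreducible projective variety of dimension $s$, and $L$ an ample
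line bundle such that $J\otimes L$ is globally generated. Then
$$\sum_Z L^{\dim Z}\cdot Z\leq L^s,$$
where $Z$ runs through the distinguished varieties of $J$.
\end{thm}

\proof
We write $L$ also for $\mu^*L$. The class $A=L-E$ is globally generated and
$\mu$-ample, hence
$$L^s\geq L^s-A^s=\sum_{i=0}^{s-1}E\cdot L^i\cdot A^{s-1-i}.$$
Each component $E'$ of $E$ gives a nonnegative contribution to each term. Set
$Z=\mu(E')$ and $i=\dim Z$. Then $E'\cdot L^i\cdot A^{s-1-i}$ is the product of
$L^i\cdot Z$ and the $A$-degree of a general fiber of $E'\to Z$, and this degree
is at least $1$.
\endproof

When $J$ comes from a vector bundle, one can be more precise.

\begin{thm}
\label{thmB}
Let $M$ be a smooth irreducible projective variety of dimension $s$, and let
$\cP$ be a globally generated vector bundle of rank $s-1$ on $M$. Let $J$ be the
ideal of the zero scheme of a nonzero section of $\cP$. Then, for any nef
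divisor class $H$, one has
$$\sum_Z H\cdot Z\leq H\cdot c_{s-1}(\cP),$$
where $Z$ runs through the $1$-dimensional distinguished varieties of $J$.
\end{thm}

\proof
The normal cone of $V(J)$ is a subcone of $\cP|_{V(J)}$ of pure dimension $s$.
Let $C_i$ be its components and $m_i\geq 1$ their multiplicities. Then
$c_{s-1}(\cP)\cap[M]=\sum m_i\alpha_i$, where $\alpha_i$ is the intersection of
$C_i$ with the zero section, see \cite[Sections 6.1 and 14.1]{Fu}. Since $\cP$
is globally generated, each $\alpha_i$ is represented by a nonnegative cycle,
see \cite[Theorem 12.1]{Fu}. If the support $Z$ of $C_i$ is a curve, then
$C_i=\cP|_Z$ for dimension reasons, and so $\alpha_i=[Z]$.
\endproof

For a holomorphic map $\varphi$ defined near a point $t\in\C^k$, we denote by
$j^a_t\varphi$ the collection of the partial derivatives of $\varphi$ at $t$ of
order {\it strictly less} than $a$, including the value $\varphi(t)$. The next
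result is the classical lemma on generalized Wronskians.

\begin{lem}
\label{lemA}
Let $\Omega\subset\C^k$ be a connected open set, and let $V$ be a vector space of
holomorphic maps $\Omega\to\C^p$, with $\dim V=c\geq 1$. Then $j^c_t$ is
injective on $V$ for all $t$ in a dense open subset of $\Omega$.
\end{lem}

\proof
Let $K_a(t)$ be the kernel of $j^a_t$ on $V$, and let $\kappa_a$ be its dimension
for general $t$. Clearly $\kappa_1\leq c-1$. It is enough to show that
$\kappa_{a+1}=\kappa_a$ implies $\kappa_a=0$, for $a\geq 1$.

Under this assumption, the spaces $K_a(t)=K_{a+1}(t)$ form a subbundle of the
trivial bundle $V$ over some ball. Let $t\mapsto\varphi_t$ be a section of this
subbundle. By differentiating the identities $(\partial^\alpha\varphi_t)(t)=0$
for $|\alpha|<a$, we get
$$\Big(\partial^\alpha\frac{\partial\varphi_t}{\partial t_i}\Big)(t)
=-(\partial_i\partial^{\alpha}\varphi_t)(t)=0.$$
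Hence the subbundle is stable under differentiation, and $K_a(t)$ does not depend
on $t$. Its elements vanish at all the points of the ball, so they are zero.
\endproof

Now we come to the main step. Let $\pi:U\to B$ be a smooth surjective morphism of
smooth irreducible varieties, with irreducible fibers of dimension $k$, and
assume that $r=\dim B\geq 1$. Let $f=(f_1,\ldots,f_p)$ be sections of a line
bundle on $U$, not all zero. The set
$$B_f=\{b\in B \ : \ f \text{ vanishes on }\pi^{-1}(b)\}$$
is a proper closed subset of $B$, since $\pi$ is open. Let $J_f$ be the ideal
sheaf on $U$ generated locally by the $f_i$ and by their derivatives of order
less than $r$ along the fibers of $\pi$.

\begin{prop}
\label{propA}
For any irreducible component $\Phi$ of $B_f$, the variety $\pi^{-1}(\Phi)$ is a
distinguished variety of $J_f$.
\end{prop}

\proof
Set $Z=\pi^{-1}(\Phi)$. This is an irreducible subset of $V(J_f)$, whose
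codimension $c$ in $U$ satisfies $1\leq c\leq r$. Let $\mu$ be the blow-up of
$J_f$. We will show that
\begin{equation}
\label{e1}
\dim\mu^{-1}(z)\geq c-1
\end{equation}
for any $z\in Z$ such that $b=\pi(z)$ is a smooth point of the reduced set
$B_f$. It follows from this that some component of $\mu^{-1}(Z)$ dominates $Z$
and has dimension $\dim U-1$. This is a component of the exceptional divisor,
which proves our claim.

Choose a smooth germ $(T,b)\subset (B,b)$ of dimension $c$ meeting $B_f$ only at
$b$. Choose coordinates $(u,t)\in\C^c\times\C^k$ on $\pi^{-1}(T)$, centered at
$z$, such that $\pi(u,t)=u$. After trivializing the line bundle, $f$ becomes a
holomorphic map $g(u,t)$ with values in $\C^p$. The fibers of $\pi$ being
irreducible, $g(u,\cdot)$ is identically zero only for $u=0$.

\medskip

\noindent {\bf Step 1.} The limits of the maps $g(u,\cdot)$, after rescaling,
contain a cone of dimension $c$.

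Expand the components of $g$ as power series in $t$, and let $I\subset\C\{u\}$ be
the ideal generated by all the coefficients. Choose finitely many of these
coefficients, say $h_1,\ldots,h_l$, which generate $I$. By Krull's Intersection
Theorem the components of $g$ lie in $I\cdot \C\{u,t\}$. So on a polydisc
$T\times\Omega$ we can write
\begin{equation}
\label{e2}
g(u,t)=\sum_{i=1}^l h_i(u)\,e_i(u,t),
\end{equation}
with $e_i$ holomorphic. In particular $h=(h_1,\ldots,h_l)$ vanishes only at
$u=0$. Hence $h$ is a finite map germ, and its image is an analytic germ of pure
dimension $c$. The tangent cone $\CC\subset\C^l$ of this image is an algebraic
cone of dimension $c$, and each $v\in\CC$ has the form
$$v=\lim_{\nu\to\infty}\lambda_\nu h(u_\nu),
\quad\text{with }u_\nu\to 0\text{ and }\lambda_\nu\in\C,$$
see \cite[Section 8]{Ch}. Define a linear map $e$ from $\C^l$ to the space of
holomorphic maps on $\Omega$ by $e(v)=\sum v_ie_i(0,\cdot)$. For $v\in\CC$ as
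above, \eqref{e2} gives
\begin{equation}
\label{e3}
\lambda_\nu\, g(u_\nu,\cdot)\longrightarrow e(v),
\end{equation}
uniformly on compact subsets of $\Omega$. Now $h_i(u)$ is a Taylor coefficient of
$g(u,\cdot)$, so the same Taylor coefficient of $e(v)$ is equal to $v_i$. By
linearity this holds for all $v$ in the linear span of $\CC$. Therefore $e$ is
injective on this span.

\medskip

\noindent {\bf Step 2.} This cone is detected by the jets at a general point.

Let $v_0\ne 0$ be a smooth point of $\CC$ at which $\CC$ has dimension $c$. The
tangent space $T_{v_0}\CC$ contains $v_0$, and $V=e(T_{v_0}\CC)$ has dimension
$c$ by Step 1. Since $c\leq r$, Lemma \ref{lemA} shows that $j^r_t$ is injective
on $V$ for all $t$ in a dense subset of $\Omega$. For such a $t$, the linear map
$j^r_t\circ e$ does not vanish at $v_0$, and its restriction to $\CC$ is an
immersion near $v_0$. Hence the points
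$$[\,j^r_t\, e(v)\,],\quad\text{for }v\in\CC\text{ close to }v_0,$$
fill a submanifold of dimension $c-1$ in the projective space of jets.

Near $z$, the blow-up of $J_f$ is the closure of the graph of the map given by
the jets $j^r$ of $f$ along the fibers. By \eqref{e3}, the point
$[j^r_t\,e(v)]$ is the limit of the values $[j^r_t\,g(u_\nu,\cdot)]$ of this map
at the points $(u_\nu,t)$. It follows that $\dim\mu^{-1}(0,t)\geq c-1$ for a
dense set of $t\in\Omega$. Since $\mu$ is proper, the dimension of its fibers is
upper semicontinuous, and we get \eqref{e1} at $z=(0,0)$.
\endproof

\section{The proofs of the upper bounds}

\subsection{Proof of Theorem \ref{thm1}}

Consider the flag variety
$$M=\{(x,\ell)\in\PP^n\times G(1,n)\ :\ x\in\ell\},$$
of dimension $2n-1$, with its projections $\rho:M\to\PP^n$ and
$\pi:M\to G(1,n)$. Let $H$ and $\sigma$ be the pull-backs of the hyperplane class
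and of the Pl\"ucker class. Let $\cP$ be the bundle of principal parts of order
$2n-3$ of $\rho^*\OO(d)$ along the fibers of $\pi$. It has rank $2n-2$, and its
fiber at $(x,\ell)$ is
$$H^0\big(\ell,\OO_\ell(d)\otimes\OO_\ell/{\bf m}_x^{2n-2}\big).$$
Since $d\geq 2n-3$, the sections coming from the homogeneous polynomials of
degree $d$ generate $\cP$.

We have $\dim G(1,n)=2n-2$, so the zero scheme of the section coming from $f$ is
defined precisely by the ideal $J_f$ of Proposition \ref{propA}. For each
isolated line $\ell$ of $X$, this proposition shows that the curve
$\pi^{-1}(\ell)$ is a distinguished variety of $J_f$. Its $H$-degree is $1$. By
Theorem \ref{thmB}, the number of isolated lines is at most
$H\cdot c_{2n-2}(\cP)$.

It remains to compute this number. The bundle $\cP$ has a filtration with
quotients $\rho^*\OO(d)\otimes\Omega_\pi^{\otimes j}$ for $0\leq j\leq 2n-3$, and
$c_1(\Omega_\pi)=\sigma-2H$. If we set $\eta=\sigma-H$, we get
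$$H\cdot c_{2n-2}(\cP)=dH^2\prod_{j=1}^{2n-3}\big((d-j)H+j\eta\big)
=d\sum_i a_i\,H^{2n-1-i}\eta^i.$$
The variety $M$ is the bundle of lines in the rank $n$ bundle
$Q=\OO^{n+1}/\OO(-1)$ on $\PP^n$, and $-\eta$ is the class of the tautological
line subbundle. The total Segre class of $Q$ is $c(Q)^{-1}=1-H$. Hence
$\rho_*\eta^{n-1}=1$, $\rho_*\eta^n=-H$, and $\rho_*\eta^i=0$ for all other $i$.
This gives $H\cdot c_{2n-2}(\cP)=d(a_{n-1}-a_n)=N(n,d)$.

\subsection{Proof of Theorem \ref{thm2}}

Suppose that $B$ is a finite union of locally closed subsets. Then each component
of $\overline{B_X}$, resp. of $\Sigma_X$, is a component of the corresponding set
for one of these subsets. By Noetherian induction we may therefore assume that
$B$ is irreducible, and we may replace $B$ by any nonempty open subset which does
not depend on $X$. If $B_X$ is empty or equal to $B$, then $\overline{B_X}$ and
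$\Sigma_X$ are fixed sets and the claims are obvious. So we assume that this is
not the case, and in particular that $r=\dim B\geq 1$.

\medskip

\noindent {\bf Step 1.} The derivatives of the equations have bounded degree in
the parameters.

The fibers $Y_b$ being irreducible, we may assume that $B$ is smooth and that
$\Y$ is irreducible. Let $M$ be the closure of $\Y$ in $\PP^n\times\PP^N$, so
that $\dim M=r+k$. Choose a homogeneous coordinate $x_0$ on $\PP^n$ which is not
identically zero on $M$, and set $y_i=x_i/x_0$. Let $\delta_1,\ldots,\delta_k$ be
a basis of the space of derivations of the field $\C(M)$ over $\C(B)$. Let $D$ be
a product of fewer than $r$ of these derivations, the empty product included. By
the chain rule, for any polynomial $\varphi\in\C[y_1,\ldots,y_n]$ one has
$$D\varphi=\sum_{|\beta|<r}c_{D,\beta}\,\partial^\beta\varphi,$$
where the rational functions $c_{D,\beta}\in\C(M)$ do not depend on $\varphi$.
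There are finitely many of them. So we can write them as quotients of sections of
$\OO_M(b_0,b_0)$ with a common denominator $P$, for some integer $b_0\geq 1$
depending only on the family.

By generic smoothness, there is a nonempty open subset $U\subset\Y$ on which the
projection $\pi$ to $B$ is smooth, $x_0P$ does not vanish, and the $\delta_i$ are
regular and form a frame of the relative tangent bundle. We replace $B$ by the
open set $\pi(U)$. Then each fiber of $\pi:U\to B$ is a dense open subset of the
corresponding $Y_b$. None of these choices depends on $X$.

Let now $f=(f_1,\ldots,f_p)$ be the equations of $X$, written as polynomials of
degree at most $d$ in $y_1,\ldots,y_n$. Then $B_X=B_f$. The expressions
$x_0^dP\cdot Df_i$ are global sections of the ample line bundle
$$L=\OO_M(d+b_0,b_0).$$
They generate an ideal sheaf $J$ on $M$ such that $J\otimes L$ is globally
generated and $J|_U=J_f$.

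\medskip

\noindent {\bf Step 2.} The degree estimate.

Let $H$ and $\sigma$ be the hyperplane classes of $\PP^n$ and $\PP^N$. For an
irreducible component $\Phi$ of $B_X$, let $Z_\Phi$ be the closure of
$\pi^{-1}(\Phi)$ in $M$. By Proposition \ref{propA}, the $Z_\Phi$ are
distinguished varieties of $J$. Since $H^{n+1}=0$, Theorem \ref{thmA} yields
\begin{equation}
\label{e4}
\sum_\Phi L^{\dim Z_\Phi}\cdot Z_\Phi\leq
\big((d+b_0)H+b_0\sigma\big)^{r+k}\cdot M\leq Cd^n,
\end{equation}
where $C$ depends only on the family.

The classes $H$ and $\sigma$ are nef. Hence, for $z=\dim Z_\Phi$ and any
$0\leq a\leq z$, we have
$$L^z\cdot Z_\Phi\geq d^a\,H^a\sigma^{z-a}\cdot Z_\Phi.$$
First we take $a=k$, so that $z-a=\dim\Phi$. The number
$H^k\sigma^{z-k}\cdot Z_\Phi$ is the product of $\deg\overline\Phi$ and the degree
of $Y_b$ for a general $b\in\Phi$. It follows from \eqref{e4} that
$$d^k\sum_\Phi\deg\overline\Phi\leq Cd^n,$$
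which is claim (1).

Next, let $\Sigma_\Phi$ be the image of $Z_\Phi$ in $\PP^n$, and take
$a=\dim\Sigma_\Phi$. The number $H^a\sigma^{z-a}\cdot Z_\Phi$ is the product of
$\deg\Sigma_\Phi$ and the $\sigma$-degree of a general fiber of
$Z_\Phi\to\Sigma_\Phi$. It follows that
$$\sum_\Phi d^{\dim\Sigma_\Phi}\deg\Sigma_\Phi\leq Cd^n.$$
Each irreducible component of $\Sigma_X$ is one of the $\Sigma_\Phi$, and this
proves claim (2).

\section{Examples}

\begin{ex}
\label{ex1}
For $n=3$ we have $a_2=11d-18$ and $a_3=6$, and we recover the bound of Salmon
and Clebsch. For $n=4$ we have $a_3=225d^2-1096d+1200$ and $a_4=274d-600$. Hence
any hypersurface of degree $d\geq 5$ in $\PP^4$ contains at most
$$N(4,d)=5d\,(45d^2-274d+360)$$
isolated lines. Note that $N(3,3)=27$ and $N(4,5)=2875$. More generally, for
$d=2n-3$ the bundle $\cP$ is the pull-back of the bundle on $G(1,n)$ with fibers
$H^0(\ell,\OO_\ell(d))$. So $N(n,2n-3)$ is the top Chern number of this bundle,
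which is the number of lines on a general hypersurface of degree $2n-3$, see
\cite[Chapter 6]{EH}.
\end{ex}

\begin{ex}
\label{ex2}
This example shows that in Proposition \ref{propA} one cannot replace
distinguished varieties by irreducible components, even if one uses more
derivatives. Fix $w\geq 1$, take coordinates $s,t,y_1,\ldots,y_{n-1}$ on $\PP^n$,
and consider the hypersurface
$$X:\ \sum_{i=1}^{n-1}s^{(i-1)(w+1)}\,t^{(n-1-i)(w+1)}\,y_i^w=0.$$
It contains the line $\ell:y_1=\ldots=y_{n-1}=0$. A line close to $\ell$ is given
by equations $y_i=l_i(s,t)$, with $l_i$ linear. After this substitution the $n-1$
terms of the sum have no monomial in common. So the line lies on $X$ only if all
the $l_i$ are zero, and $\ell$ is isolated.

On the other hand, $X$ has multiplicity at least $w$ at each point of $\ell$.
Hence any line through such a point has contact of order at least $w$ with $X$
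there. The curve $\pi^{-1}(\ell)$ is thus contained in an $n$-dimensional family
of pairs having contact of order at least $w$, and $w$ is arbitrary.
\end{ex}

\begin{ex}
\label{ex3}
For $k\leq m<n$, the equations $x_i^d=x_0^d$, with $1\leq i\leq n-m$, define a
union $X$ of $d^{n-m}$ linear spaces of dimension $m$. For the family of
$k$-planes one has $\Sigma_X=X$. Hence all the exponents in Theorem \ref{thm2}
(2) are optimal.
\end{ex}

\begin{rk}
\label{rk1}
Our upper bounds fail in positive characteristic, as does Lemma \ref{lemA}. When
$d-1$ is a power of the characteristic, the Fermat surface of degree $d$ contains
$d^2(d^2-3d+3)$ lines. Page, Ryan and Smith \cite{PRS} have shown that no smooth
surface of degree $d\geq 3$ in $\PP^3$ contains more.
\end{rk}

\section{The proof of Theorem \ref{thm3}}

We take coordinates $s_0,\ldots,s_k,y_1,\ldots,y_{n-k}$ on $\PP^n$. Set
$\iota(i)=i$ for $1\leq i\leq k$, and $\iota(i)=0$ for $k<i\leq n-k$. Since
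$n\geq 2k+1$, the map $\iota$ takes all the values $0,\ldots,k$. The polynomials
$$g_i=y_i^q-s_{\iota(i)}^q,\quad 1\leq i\leq n-k,$$
define the union $W$ of the $q^{n-k}$ distinct $k$-planes
$$\Lambda_\zeta:\ y_i=\zeta_i\,s_{\iota(i)}\ \text{ for all } i,
\quad\text{where }\zeta_1^q=\ldots=\zeta_{n-k}^q=1.$$
Consider the hypersurface
$$X:\ f=A_1g_1+\ldots+A_{n-k}g_{n-k}=0,$$
where the $A_i$ are general homogeneous polynomials of degree $d-q=2(n-2k-1)$.
It contains $W$.

\medskip

\noindent {\bf Step 1.} The hypersurface $X$ is smooth.

Outside $W$ this follows from Bertini's Theorem. For $1\leq j\leq k+1$, let $W_j$
be the set of points of $W$ where exactly $j$ of the coordinates
$s_0,\ldots,s_k$ are nonzero. These sets cover $W$, and $\dim W_j=j-1$. Let
$x\in W_j$. If $s_{\iota(i)}\ne 0$ at $x$, then $y_i\ne 0$ at $x$, and $dg_i$ is
the only one among $dg_1,\ldots,dg_{n-k}$ which involves $dy_i$. As $\iota$ is
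onto, at least $j$ of these differentials are linearly independent at $x$. So the
vanishing of
$$df(x)=\sum_iA_i(x)\,dg_i(x)$$
imposes at least $j$ independent linear conditions on the $A_i$. Since
$j>\dim W_j$, a general $X$ has no singular point on $W_j$.

\medskip

\noindent {\bf Step 2.} Each $k$-plane $\Lambda_\zeta$ is isolated in $X$.

The tangent space to the Fano scheme at $\Lambda_\zeta$ consists of the tuples of
linear forms $l_1,\ldots,l_{n-k}$ in $s_0,\ldots,s_k$ such that
$$\sum_i l_i\,\frac{\partial f}{\partial y_i}\Big|_{\Lambda_\zeta}=0,
\quad\text{and one has}\quad
\frac{\partial f}{\partial y_i}\Big|_{\Lambda_\zeta}
=q\,\zeta_i^{q-1}s_{\iota(i)}^{q-1}\,A_i|_{\Lambda_\zeta}.$$
The vanishing of all these tangent spaces is an open condition on the $A_i$, so
it is enough to check it for one choice. We take
$$A_i=s_i^{d-q}\ \text{ for }1\leq i\leq k,\qquad
A_{k+1+a}=s_0^{d-q-2a}s_1^{2a}\ \text{ for }0\leq a\leq n-2k-1.$$
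Up to nonzero constants, the restrictions of the partial derivatives are then the
monomials
$$s_1^{d-1},\ \ldots,\ s_k^{d-1}\quad\text{and}\quad
s_0^{d-1-2a}s_1^{2a}\ \text{ for }0\leq a\leq n-2k-1.$$
We have $d-1-2a\geq q-1\geq 2$, hence the least common multiple of any two of
these monomials has degree at least $d+1$. Their products with the variables
$s_0,\ldots,s_k$ are therefore pairwise distinct, and all the $l_i$ must be zero.
This completes the proof of Theorem \ref{thm3}.

\end{document}
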